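\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\bT{\mathbf{T}}
\def\bZ{\mathbf{Z}}
\def\eps{\epsilon}
\def\si{\sigma}
\def\Ups{\Upsilon}
\def\indc{\mathbf{1}}
\newcommand{\Dist}{\operatorname{dist}}

\begin{document}

\title[Periodic Lorentz Gas]{A Short Proof that the Periodic Lorentz Gas\\
Obeys No Linear Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Golse [\textit{Ann. Fac. Sci. Toulouse Math.} \textbf{17}, 735 (2008)] showed
that no linear Boltzmann equation governs the Boltzmann-Grad limit of the
periodic Lorentz gas. His argument depends on the lower bound of
Bourgain-Golse-Wennberg and Golse-Wennberg for the distribution of free path
lengths, and on the spectral gap of the linear Boltzmann operator. We give a
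short, self-contained proof in every dimension $D\ge2$. The lower bound is
derived from the box principle and a covering of the circle by arcs, and the
spectral gap is replaced by the Riemann-Lebesgue lemma. One explicit, positive,
analytic initial density rules out all collision frequencies and all
scattering kernels.
\end{abstract}

\maketitle

\noindent
\textbf{Key-words:} Lorentz gas; Boltzmann-Grad limit; Linear Boltzmann
equation; Free path lengths.

\noindent
\textbf{MSC:} 82C40 (37A60, 11J83)

\section{Introduction}

In 1905, Lorentz \cite{Lo} modelled the electrons of a metal as point particles
bouncing on fixed spheres, and wrote a linear Boltzmann equation for their
phase-space density. When the centers of the spheres form a Poisson process,
this equation is correct in the Boltzmann-Grad limit, by the work of Gallavotti
\cite{Ga}, Spohn \cite{Sp} and Boldrighini-Bunimovich-Sinai \cite{BBS}.

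When the centers form a lattice, long free flights are too frequent. The
proportion of particles that meet no obstacle during a long time $t$ is at
least $C/t$, as proved by Bourgain-Golse-Wennberg \cite{BGW} in dimension $2$
and by Golse-Wennberg \cite{GW} in all dimensions. Golse \cite{Go1} (see also
\cite{Go2}) combined this bound with the exponential convergence to equilibrium
for the linear Boltzmann equation on the torus, which comes from the spectral
analysis of Ukai-Point-Ghidouche \cite{UPG}. He concluded that no such equation
describes the limit for reflecting obstacles. The true limit was then studied
by Caglioti-Golse \cite{CG} in the plane, and obtained in all dimensions by
Marklof-Str\"ombergsson \cite{MS1} by means of homogeneous dynamics; the sharp
tail of the free path distribution is in \cite{MS2}.

In this note we prove Golse's theorem (Theorem \ref{TH-MN} below) without using
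any of these results. We keep his guiding idea, which is to follow the
particles that have not yet collided, and we simplify both halves of the proof.

First, the bound $C/t$ is obtained in \cite{BGW,GW} by adding up the
contributions of the obstacle-free channels, indexed by primitive lattice
vectors. We use the same channels, but we do not count them and we do not need
them to be disjoint. By Dirichlet's box principle, \emph{every} direction is
nearly parallel to a channel. Reducing the tolerance by a factor $\lambda$
keeps a fraction at least $\lambda/\pi$ of the directions, and this gives the
bound (Proposition \ref{PR-FP}). Shrinking the members of a cover is a familiar
device in metric Diophantine approximation: see Cassels \cite{Ca} and the
survey \cite{BRV}.

Second, we study high spatial frequencies instead of the approach to
equilibrium. For the linear Boltzmann equation, only the uncollided particles,
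of mass $e^{-\si t}$, survive at high frequency (Proposition \ref{PR-HF}). For
the Lorentz gas, the uncollided particles give an atom of mass at least $C/t$
in the law of the deviation from free flight. We compare the two by averaging
Fourier coefficients, as in Wiener's classical lemma on the atoms of a measure
\cite[Chapter I]{Ka}.

This also takes care of the order of quantifiers. The initial density in the
proof of \cite{Go1} is a bump whose width is chosen after the constants of
exponential decay, and these depend on the Boltzmann equation to be excluded.
Here one density is fixed in advance and excludes them all.

\section{The periodic Lorentz gas}

Fix $D\ge2$ and $r_*\in(0,\tfrac12)$. The torus $\bT^D=\bR^D/\bZ^D$ and the
sphere $\bS^{D-1}$ carry their uniform probability measures $dx$ and $dv$. For
$\eps=1/n$ with $n$ a positive integer, set
$$
r=r_*\eps^{1/(D-1)}\,,\qquad
\Ups_\eps=\{x\in\bR^D\,|\,\Dist(x,\eps\bZ^D)>\eps r\}/\bZ^D\,.
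$$
This is the billiard table in the Boltzmann-Grad scaling. The states that have
been in free flight for a time $t$ form the set
$$
G^\eps_t=\{(x,v)\in\bT^D\times\bS^{D-1}\,|\,
x-sv\in\Ups_\eps\hbox{ for all }s\in[0,t]\}\,.
$$
Its measure obeys the lower bound of \cite{BGW,GW}, which we now prove.

\begin{Prop}\label{PR-FP}
Let $\kappa=(8D)^Dr_*^{D-1}$. If $r\le1/(8D)$ and $t\ge1/\kappa$, then
$$
|G^\eps_t|\ge\frac1{2\pi\kappa t}\,.
$$
\end{Prop}

\begin{proof}
Let $N=\lfloor1/(8Dr)\rfloor\ge1$, let
$P=\{-N,\dots,N\}^D\setminus\{0\}$, and put
$$
E(\delta)=\{v\in\bS^{D-1}\,|\,|q\cdot v|\le\delta\hbox{ for some }q\in P\}\,.
$$

\smallskip\noindent
\textit{Step 1: for $\delta=\kappa\eps/8$, the set $E(\delta)$ is the whole
sphere.} Given $v$, the $(N+1)^D$ numbers $p\cdot v$ with
$p\in\{0,\dots,N\}^D$ lie in an interval of length $DN$. Hence two of them
differ by at most
$$
\frac{DN}{(N+1)^D-1}\le\frac{D}{(N+1)^{D-1}}\le D(8Dr)^{D-1}=\delta\,.
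$$
Take for $q$ the difference of the two vectors $p$.

\smallskip\noindent
\textit{Step 2: $|E(\lambda\delta)|\ge\lambda/\pi$ for $0<\lambda\le1$.} The
measure $dv$ is the average of the uniform probability measures on great
circles, so it suffices to prove the bound on each great circle
$v(\theta)=a\cos\theta+b\sin\theta$. There
$|q\cdot v(\theta)|=R_q|\sin(\theta-\theta_q)|$ for some $R_q\ge0$ and
$\theta_q$. Thus
$$
I_q(\delta)=\{\theta\in\bR/\pi\bZ\,|\,|q\cdot v(\theta)|\le\delta\}
$$
is an arc of length $2\arcsin\min(1,\delta/R_q)$, the whole circle if
$R_q\le\delta$. Since $u\le\arcsin u\le\pi u/2$ on $[0,1]$, we have
$|I_q(\lambda\delta)|\ge\frac{2\lambda}\pi|I_q(\delta)|$.

By Step 1, the arcs $I_q(\delta)$ cover $\bR/\pi\bZ$. Take a minimal subcover,
indexed by $P'\subset P$. No point lies in three of its arcs, because among
three arcs with a common point, one is contained in the union of the other two.
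As $I_q(\lambda\delta)\subset I_q(\delta)$, it follows that
$$
\Bigl|\bigcup_{q\in P'}I_q(\lambda\delta)\Bigr|
\ge\frac12\sum_{q\in P'}|I_q(\lambda\delta)|
\ge\frac\lambda\pi\sum_{q\in P'}|I_q(\delta)|\ge\lambda\,,
$$
which is a fraction $\lambda/\pi$ of the circle.

\smallskip\noindent
\textit{Step 3: channels.} Take $\lambda=1/(\kappa t)$, so that
$\lambda\delta=\eps/(8t)$. For $v\in E(\lambda\delta)$, choose $q\in P$ with
$|q\cdot v|\le\eps/(8t)$, and consider the function
$h(x)=\Dist(q\cdot x/\eps,\bZ)$ on $\bT^D$. Outside $\Ups_\eps$ we have
$h\le|q|r\le DNr\le\frac18$. Along the segment $x-sv$, $0\le s\le t$, the
function $h$ varies by at most $\frac18$. Therefore $(x,v)\in G^\eps_t$
whenever $h(x)>\frac14$. These $x$ form a set of measure $\frac12$, because
$q/\eps$ is a nonzero integer vector. Hence
$|G^\eps_t|\ge\frac12|E(\lambda\delta)|\ge1/(2\pi\kappa t)$.
\end{proof}

\section{The linear Boltzmann equation}

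Let $\si>0$, and let $k\in C(\bS^{D-1}\times\bS^{D-1})$ satisfy
\begin{equation}\label{Hyp-k}
k(v,w)=k(w,v)>0\,,\qquad\int_{\bS^{D-1}}k(v,w)dw=1\,.
\end{equation}
For $\rho\in C(\bT^D)$, consider on $\bT^D\times\bS^{D-1}$ the Cauchy problem
\begin{equation}\label{Bltz}
\begin{aligned}
(\partial_t+v\cdot\nabla_x)f(t,x,v)
&=\si\int_{\bS^{D-1}}k(v,w)\bigl(f(t,x,w)-f(t,x,v)\bigr)dw\,,
\\
f(0,x,v)&=\rho(x)\,.
\end{aligned}
\end{equation}
Its solution is bounded and satisfies Duhamel's formula
\begin{equation}\label{Duh}
\begin{aligned}
f(t,x,v)={}&e^{-\si t}\rho(x-tv)
\\
&+\si\int_0^te^{-\si(t-s)}\int k(v,w)f(s,x-(t-s)v,w)\,dw\,ds\,.
\end{aligned}
\end{equation}
For $m\in\bZ$, we write $e_m(x)=e^{2\pi imx_1}$ and
$\rho_m=\int_{\bT^D}\rho\,\overline{e_m}\,dx$.

\begin{Prop}\label{PR-HF}
Assume that $\rho_m\ne0$ for all $m\in\bZ$, and set
$$
B_m(t)=\frac1{\rho_m}\iint_{\bT^D\times\bS^{D-1}}
f(t,x,v)\,\overline{e_m(x-tv)}\,dx\,dv\,.
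$$
Then, for each $t\ge0$, one has $|B_m(t)|\le1$, and $B_m(t)\to e^{-\si t}$ as
$|m|\to\infty$.
\end{Prop}

\begin{proof}
Let $g_m(t,v)=\rho_m^{-1}\int f(t,x,v)\overline{e_m(x)}dx$. Multiplying
\eqref{Duh} by $\rho_m^{-1}\overline{e_m(x-tv)}$ and integrating in $x$ gives
$$
e_m(tv)g_m(t,v)=e^{-\si t}
+\si\int_0^te^{-\si(t-s)}\int k(v,w)e_m(sv)g_m(s,w)\,dw\,ds\,.
$$
Thus $u(t)=e^{\si t}\|g_m(t,\cdot)\|_{L^\infty}$ satisfies
$u(t)\le1+\si\int_0^tu(s)ds$, and $|g_m|\le1$ by Gronwall's inequality. The
integral in $v$ of the left-hand side above is $B_m(t)$. Hence $|B_m(t)|\le1$
and
$$
|B_m(t)-e^{-\si t}|\le
\si\int_0^t\!\int\Bigl|\int k(v,w)e^{2\pi imsv_1}dv\Bigr|\,dw\,ds\,.
$$
Since $D\ge2$, the image of $k(v,w)dv$ under $v\mapsto v_1$ is absolutely
continuous. By the Riemann-Lebesgue lemma, the innermost integral tends to $0$
for each $s>0$ and each $w$. It is bounded by $1$, so dominated convergence
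applies.
\end{proof}

\section{The non-convergence result}

\subsection{The billiard flow}

Let $(X^\eps_t,V^\eps_t)(x,v)$ be the position and velocity at time $t$ of the
particle issued from $(x,v)\in\Ups_\eps\times\bS^{D-1}$, which moves in a
straight line and is specularly reflected on $\partial\Ups_\eps$. This flow is
defined for a.e. $(x,v)$. It transports the initial density
$f^{in}(x,v)=\rho(x)$, restricted to the billiard table, into
$$
f_\eps(t,x,v)=\rho(X^\eps_{-t}(x,v))\indc_{\Ups_\eps}(x)\,.
$$
(In the notation of \cite{Go1},
$f_\eps(t)=\hat S^\eps_t(f^{in}\indc_{\Ups_\eps\times\bS^{D-1}})$.) Define the
deviation from free flight by
$$
\Delta^\eps_t(x,v)=X^\eps_{-t}(x,v)-(x-tv)\in\bT^D\,.
$$
We need only two facts about the dynamics: $\Delta^\eps_t$ vanishes on
$G^\eps_t$, and it is $\eps\bZ^D$-periodic in $x$, because the table is.

\subsection{Main result}

\begin{Thm}\label{TH-MN}
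Let $D\ge2$, and let $\rho\in C(\bT^D)$ satisfy $\rho_m\ne0$ for all
$m\in\bZ$; for instance
$$
\rho(x)=\frac3{5-4\cos2\pi x_1}=\sum_{m\in\bZ}2^{-|m|}e_m(x)\,.
$$
Then, whatever the constant $\si>0$ and the continuous kernel $k$ satisfying
\eqref{Hyp-k}, no subsequence of $f_\eps$ converges in
$L^\infty((0,+\infty)\times\bT^D\times\bS^{D-1})$ weak-* to the solution $f$ of
\eqref{Bltz}.
\end{Thm}

Since $f^{in}=\rho$ belongs to $L^2(\bT^D\times\bS^{D-1})$, this contains the
main theorem of \cite{Go1}.

\subsection{Proof of Theorem \ref{TH-MN}}

The counterpart of $B_m$ for the billiard is
$$
A^\eps_m(t)=\iint_{\Ups_\eps\times\bS^{D-1}}e_m(\Delta^\eps_t(x,v))\,dx\,dv\,,
$$
as the following lemma shows. Its proof is given in the next subsection.

\begin{Lem}\label{LM-RS}
For each $m\in\bZ$, uniformly in $t$ as $\eps\to0$,
$$
\iint_{\bT^D\times\bS^{D-1}}f_\eps(t,x,v)\,\overline{e_m(x-tv)}\,dx\,dv
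=\rho_mA^\eps_m(t)+o(1)\,.
$$
\end{Lem}

Suppose that $f_\eps\to f$ weak-* along a subsequence, and fix
$T\ge1/\kappa$. Testing against $\indc_{[T,T+1]}(t)\overline{e_m(x-tv)}$ and
dividing by $\rho_m$, we find that, along this subsequence,
\begin{equation}\label{A->B}
\int_T^{T+1}A^\eps_m(t)dt\to b_m:=\int_T^{T+1}B_m(t)dt
\qquad\hbox{for each }m\in\bZ\,.
\end{equation}
Let $M\ge1$ be an integer. Since $\Delta^\eps_t=0$ on $G^\eps_t$,
$$
\frac1{M^2}\sum_{j,l=1}^MA^\eps_{j-l}(t)
=\iint_{\Ups_\eps\times\bS^{D-1}}
\Bigl|\frac1M\sum_{j=1}^Me_j(\Delta^\eps_t)\Bigr|^2dx\,dv\ge|G^\eps_t|\,.
$$
Integrate over $[T,T+1]$ and let $\eps\to0$. By \eqref{A->B} and Proposition
\ref{PR-FP},
\begin{equation}\label{Fejer}
\frac1{M^2}\sum_{j,l=1}^Mb_{j-l}\ge\frac1{2\pi\kappa(T+1)}\,.
\end{equation}
By Proposition \ref{PR-HF}, $|b_m|\le1$ and
$b_m\to\int_T^{T+1}e^{-\si t}dt$ as $|m|\to\infty$. For each $L$, at most
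$(2L+1)M$ of the $M^2$ pairs $(j,l)$ satisfy $|j-l|\le L$, so the left-hand
side of \eqref{Fejer} tends to that same limit as $M\to\infty$. Therefore
\begin{equation}\label{Final}
e^{-\si T}\ge\frac1{2\pi\kappa(T+1)}\,.
\end{equation}
This is false for large $T$, and the theorem follows. \qed

\subsection{Proof of Lemma \ref{LM-RS}}

Set $\psi=\rho\,\overline{e_m}$. The integral in the lemma equals
$$
\iint_{\Ups_\eps\times\bS^{D-1}}
e_m(\Delta^\eps_t)\,\psi(X^\eps_{-t})\,dx\,dv\,.
$$
For $a\in\eps\bZ^D/\bZ^D$, the substitution $x\mapsto x+a$ preserves
$\Ups_\eps$ and $\Delta^\eps_t$, and changes $X^\eps_{-t}$ into
$X^\eps_{-t}+a$. Averaging over $a$, we may therefore replace $\psi(y)$ by the
Riemann sum $\eps^D\sum_a\psi(y+a)$. As $\psi$ is continuous, this sum tends to
$\int\psi\,dx=\rho_m$, uniformly in $y\in\bT^D$. \qed

\section{Final remarks}

The proof locates the failure in time: convergence is impossible on each
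interval $[T,T+1]$ with $T\ge1/\kappa$ for which \eqref{Final} is false. This
condition involves neither $k$ nor $\rho$. Since $f_\eps$ is uniformly bounded,
convergence in the sense of distributions is excluded as well.

Some hypothesis on $\rho$ is necessary, because for constant $\rho$ the
densities $f_\eps$ do converge to the solution of \eqref{Bltz}. The hypothesis
of Theorem \ref{TH-MN} holds on a dense $G_\delta$ subset of $C(\bT^D)$.

Neither the spherical shape of the obstacles nor the law of specular reflection
played any role. The proof applies to any obstacles contained in the balls
considered here, and to any deterministic scattering rule that defines a
measurable flow, provided that both are $\eps\bZ^D$-periodic. Periodicity is
needed in Lemma \ref{LM-RS}, so the extension to non-identical obstacles
mentioned at the end of \cite{Go1} is not covered by this argument.

\end{document}
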